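\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}

\title{Undecidability of the Stability of Defection in Social Dilemmas Under Best Experienced Payoff Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under best experienced payoff dynamics, an agent tries every action $k$ times and keeps the one that did best. In generic symmetric games, a simple graph condition is known to determine whether a strict equilibrium is stable, provided that $k\ge2$ or there are at least three players. We settle the remaining case of two players and one trial: no algorithm decides stability. This is so even when the equilibrium action is strictly dominant and all payoffs are distinct. If no action can lower the payoff of those who play the equilibrium, however, we characterize stability completely. The main tool is a universality theorem: every integer polynomial system of population growth with zero growth rates at the origin arises, to any prescribed order, near an equilibrium of a finite game. The same tool shows that stability of mixed sampling equilibria is undecidable for every $k$.

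\medskip
\noindent\textbf{Keywords:} best experienced payoff dynamics, sampling equilibrium, strict equilibrium, punishment, undecidability. \textbf{JEL codes:} C62, C72, C73.
\end{abstract}

\section{Introduction}

Most theories of learning agree that a strict equilibrium, once reached, persists. This can fail when players are unable to compare their actions against the same opponent. Think of a trader who enters an unfamiliar market. She tries each way of doing business on a different partner and keeps the one that paid best. Cheating may pay more against every partner and still lose this comparison, because she happened to try honesty on an honest partner. She then becomes one of the partners whom later entrants meet.

\citet{OR} and \citet{Sethi} modeled this procedure, with $k$ trials of each action. The resulting population dynamics are called payoff sampling or best experienced payoff dynamics, and their rest points are called $S(k)$ equilibria. Sethi found that even a strictly dominant action can be unstable. This raised a basic question: which strict equilibria are stable?

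Building on \citet{SII20}, \citet[Theorem 2]{AHM} answered the question for generic symmetric games whenever $k\ge2$ or there are at least three players. A strict equilibrium is then stable exactly when a graph recording which rare actions support which others has no cycle. Their theorem leaves out two-player games with one trial, which are the simplest and most commonly studied setting. There the condition is not necessary, as the prisoner's dilemma shows.

Our main result (Theorem \ref{thm:main}) is that this last case admits no computable characterization. Call a game a \emph{social dilemma} if it has a strictly dominant action $d$, called defection, and an action $c$ with $u(c,c)>u(d,d)$. From any Diophantine equation we construct a two-player social dilemma in which defection is $S(1)$ asymptotically stable if and only if the equation has no solution. Only the ranking of the payoffs matters, so the conclusion survives small changes in the payoffs. For each $k\ge2$ we prove the same undecidability for mixed $S(k)$ equilibria.

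The source of the difficulty is punishment. Suppose that no action lowers a defector's payoff below the payoff of mutual defection. Then defection is globally stable if the cycles of the support graph are disjoint, and unstable otherwise (Theorem \ref{thm:nopunish}). Table \ref{tab:example} shows what punishment changes. Defection is unstable in that game. It becomes globally stable if the entries $-4$ are replaced by $4$, although the support graph stays the same.

\begin{table}[h]
\centering
\begin{tabular}{c|rrrc}
 & $d$ & $c$ & $r$ & $p_1,p_2,p_3$\\\hline
$d$ & $0$ & $4$ & $4$ & $-4$\\
$c$ & $-6$ & $2$ & $-2$ & $-6$\\
$r$ & $-6$ & $1$ & $-6$ & $-6$\\
$p_1,p_2,p_3$ & $-6$ & $1$ & $-6$ & $-6$
\end{tabular}
\caption{A social dilemma with three punishing actions. Entries are the row player's payoffs. Equal entries may be ranked in any order.}
\label{tab:example}
\end{table}

With punishment, an action can be adopted because two rare events coincide: it does fairly well in its own trial, and defection is punished in another. The population can thus multiply frequencies. Theorem \ref{thm:universal} shows that this is enough to reproduce, to any prescribed order, any integer polynomial law of growth whose rates vanish at the equilibrium.

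\textbf{Outline}: The rest of the Introduction discusses earlier work. Section \ref{sec:model} presents the model. Section \ref{sec:nopunish} treats games without punishment, Section \ref{sec:general} contains the main result, and Section \ref{sec:asym} extends it to two populations. Formal proofs not given in the text are in the Appendix.

\subsection{Related Literature}

Conditions for the stability or instability of strict equilibria appear in \citet{Sethi}, \citet{SII20}, \citet{AHM} and \citet{II22}. The last paper gives explicit formulas and algorithms. \citet{II23} study stable sets of actions, and \citet{SII19} and \citet{AH} study the centipede and hawk--dove games. Theorem \ref{thm:main} shows that no computable refinement of these stability conditions can cover all two-player games with one trial.

For the replicator dynamic, \citet{AFP} show that reachability is undecidable, and \citet{Hirota} shows that basin probabilities can be noncomputable. Our question is local, and it is trivial for the replicator dynamic, under which every strict equilibrium is asymptotically stable.

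Arnold asked whether stability is decidable for general polynomial vector fields. \citet{Korda} and \citet{SLL} recently answered in the negative; we compare their results with ours in Section \ref{sec:compare}. The use of Hilbert's tenth problem in stability questions goes back at least to \citet{dCD}. The idea of realizing arbitrary Taylor polynomials on center manifolds comes from work on parabolic and delay equations \citep{DP,HMO}. \citet{Smale} proved an early universality result for competing populations.

\section{Model}\label{sec:model}

A continuum of agents is matched in pairs to play a symmetric game with a finite action set $A$. The payoff to $a$ against $b$ is $u(a,b)$. A \emph{state} is a point $\alpha$ of the simplex $\Delta$ of distributions on $A$.

A revising agent plays every action $k$ times. All her opponents are drawn independently from $\alpha$. She adopts the action with the highest total payoff, breaking ties uniformly at random. If $w_a(\alpha)$ is the probability that she adopts $a$, the state evolves according to
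\begin{equation}\label{eq:bep}
\dot\alpha_a=w_a(\alpha)-\alpha_a,\qquad a\in A.
\end{equation}
The right-hand side is a polynomial, so the equation extends to the affine hull of $\Delta$.

\begin{definition}
An \emph{$S(k)$ equilibrium} is a rest point $\alpha^*\in\Delta$ of \eqref{eq:bep}. It is \emph{Lyapunov stable} if, for each of its neighborhoods, all solutions in $\Delta$ that start sufficiently close to $\alpha^*$ stay in that neighborhood. It is \emph{asymptotically stable} if, in addition, all solutions in $\Delta$ that start sufficiently close converge to it. It is \emph{globally stable} if all solutions that start in the interior of $\Delta$ converge to it.
\end{definition}

An action $a^*$ is a \emph{strict equilibrium} if $u(a^*,a^*)>u(a,a^*)$ for all $a\ne a^*$. We identify it with the state in which everyone plays it, which is an $S(k)$ equilibrium for every $k$.

A game is \emph{tie-free} if its $|A|^2$ payoffs are distinct. For $k=1$, the dynamic of a tie-free game depends only on the ranking of the payoffs, and the tie-breaking rule plays no role. Throughout, $\Nat=\{0,1,2,\dots\}$ and $|\cdot|$ denotes the Euclidean norm of a vector.

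\section{Games Without Punishment}\label{sec:nopunish}

In this section $k=1$. Fix a strict equilibrium $a^*$.

\begin{definition}
Let $a,b\ne a^*$. Action $b$ \emph{punishes} $a^*$ if $u(a^*,b)<u(a^*,a^*)$. It \emph{supports} $a$, written $b\to a$, if $u(a,b)>u(a^*,a^*)$. These links form the \emph{support graph} on $A\setminus\{a^*\}$. A \emph{cycle} is a simple directed cycle of this graph, possibly a loop.
\end{definition}

This is the direct support of \citet{AHM}. Their other kind of support, by spoiling, requires a punishing action.

\begin{theorem}\label{thm:nopunish}
Let $a^*$ be a strict equilibrium of a tie-free game in which no action punishes $a^*$. Then $a^*$ is $S(1)$ asymptotically stable if and only if
\begin{enumerate}
\item[I.] no action lies on two different cycles; and
\item[II.] for each loop $a\to a$, there are an action $b$ reachable from $a$ (possibly $a$ itself) and an action $a'\in A\setminus\{a\}$ such that $u(a',b)>u(a,a)$.
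\end{enumerate}
If $a^*$ is strictly dominant, then asymptotic stability, global stability and condition I are equivalent.
\end{theorem}

The intuition is as follows. When two cycles meet, their actions reproduce faster than they are abandoned. Along an isolated cycle the two rates balance to first order. Without punishment, all higher-order effects work against the cycle, and condition II ensures that some such effect is present. The proof is in Appendix \ref{app:nopunish}.

As an application, let each player choose a donation from $0<e_1<\dots<e_m$, with $u(a,b)=\beta b-a$ and $\beta>1$, and suppose the game is tie-free. Every positive donation supports itself and all smaller positive ones. Hence donating nothing is globally stable if $e_{j+1}>\beta e_j$ for all $1\le j<m$, and is unstable otherwise.

The theorem fails when punishment is possible. In Table \ref{tab:example}, the only cycle is the loop at $c$. Writing $y=\alpha_c$, we have
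\[
w_c=y(1-y-\alpha_r)+\alpha_r(\alpha_{p_1}+\alpha_{p_2}+\alpha_{p_3})(1-y)^4 .
\]
On the center manifold (Fact \ref{fact:carr} below), $\alpha_r$ and each $\alpha_{p_j}$ equal $y+O(y^2)$. Therefore $\dot y=y^2+O(y^3)$, and defection is unstable.

\section{General Symmetric Games}\label{sec:general}

\subsection{Definitions}

We use two classical results.

\begin{fact}[Davis--Putnam--Robinson--Matiyasevich; see \citealp{Mat}]\label{fact:h10}
The set of polynomials $P\in\Z[s_1,\dots,s_n]$, $n\ge1$, with no zero in $\Nat^n$ is not computably enumerable. In particular, it is not decidable.
\end{fact}

\begin{fact}[{\citealp[Theorems 1--3]{Carr}}]\label{fact:carr}
Consider a polynomial system $\dot y=F_1(y,z)$, $\dot z=Mz+F_2(y,z)$, where $F_1,F_2$ have no constant or linear terms and all eigenvalues of $M$ have negative real parts.
\begin{enumerate}
\item[(a)] Near the origin there is a locally invariant $C^2$ manifold $z=h(y)$ with $h(0)=0$ and $Dh(0)=0$, called a center manifold.
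\item[(b)] If $0$ is asymptotically stable for $\dot y=F_1(y,h(y))$, then the origin is asymptotically stable for the whole system.
\item[(c)] Let $N\ge1$. If a polynomial $\hat h$ without constant or linear terms satisfies $D\hat h\,F_1(y,\hat h)-M\hat h-F_2(y,\hat h)=O(|y|^{N+1})$, then $h-\hat h=O(|y|^{N+1})$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{growth system} is a vector field $f$ on $\R^\nu$ of the form $f_i(y)=y_ig_i(y)$, where each $g_i$ is a polynomial with integer coefficients and $g_i(0)=0$.
\end{definition}

\begin{definition}\label{def:realize}
A game \emph{realizes} $f$ to order $N$ at an $S(k)$ equilibrium $\alpha^*$ if there are $\nu$ actions unused at $\alpha^*$, with frequencies $y$, and affine coordinates $(y,z)$ centered at $\alpha^*$ in which \eqref{eq:bep} has the form in Fact \ref{fact:carr}, such that:
\begin{enumerate}
\item the motion on the center manifold is $\dot y=f(y)+O(|y|^{N+1})$; and
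\item for each $\epsilon>0$, the center manifold lies in the interior of $\Delta$ over all sufficiently small $y\ne0$ in the cone $K_\epsilon=\{y:\min_iy_i\ge\epsilon|y|\}$.
\end{enumerate}
\end{definition}

\subsection{Result}

\begin{theorem}\label{thm:main}
Fix $k\ge1$. There is an algorithm that takes a polynomial $P\in\Z[s_1,\dots,s_n]$ and returns a symmetric two-player game with integer payoffs and a rational $S(k)$ equilibrium $\alpha^*$ such that:
\begin{enumerate}
\item if $P$ has no zero in $\Nat^n$, then $\alpha^*$ is asymptotically stable;
\item if $P$ has a zero in $\Nat^n$, then $\alpha^*$ is not Lyapunov stable.
\end{enumerate}
For $k=1$, the game is a tie-free social dilemma and $\alpha^*$ is defection.

Consequently, asymptotic and Lyapunov stability of $S(k)$ equilibria are undecidable for every $k$. For $k=1$ they are undecidable even for strictly dominant actions of tie-free games.
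\end{theorem}

The proof has two ingredients. The first says that payoff sampling can imitate every growth system.

\begin{theorem}\label{thm:universal}
Given $k\ge1$, a growth system $f$ and an integer $N\ge\max\{2,\deg f\}$, one can compute a symmetric two-player game with integer payoffs and a rational $S(k)$ equilibrium $\alpha^*$ at which the game realizes $f$ to order $N$. For $k=1$, the game is a tie-free social dilemma and $\alpha^*$ is defection.
\end{theorem}

\begin{proof}[Sketch of Proof]
Take $\nu$ core actions, each of which reproduces itself exactly to first order. Their frequencies $y$ move slowly, and all other frequencies adjust quickly to them. Add actions that win only when two rare events coincide. The leading terms of their frequencies span the homogeneous polynomials of each degree from $1$ to $N-1$. A further action that copies one of these frequencies can be made to help or hinder selected core actions. Adding it changes the equation for $y$ by a known amount in one degree and leaves lower degrees alone. The equation can therefore be corrected one degree at a time. The formal proof is in Appendices \ref{app:circuits}--\ref{app:k}.
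\end{proof}

Theorem \ref{thm:universal} gives no control over the terms of degree above $N$. The second ingredient encodes a Diophantine equation in a way that these terms cannot disturb.

\begin{proposition}\label{prop:robust}
Given $P\in\Z[s_1,\dots,s_n]$, one can compute a growth system $f$, of some degree $N$, such that the following holds for every $C^1$ vector field $\tilde f(y)=f(y)+O(|y|^{N+1})$ defined near $0$.
\begin{enumerate}
\item If $P$ has no zero in $\Nat^n$, then $0$ is asymptotically stable for $\dot y=\tilde f(y)$.
\item If $P$ has a zero in $\Nat^n$, then for some $\epsilon>0$ there are solutions that start arbitrarily close to $0$ and reach $|y|=\epsilon$ without leaving $K_\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}[Sketch of Proof]
The ratios of the coordinates store a candidate $s\in\R^n$ and $n+1$ oscillators with frequencies $1,s_1,\dots,s_n$. The growth rate of the overall scale gets a bonus for each $s_j$ that resonates with a harmonic of the first oscillator, and it pays a penalty $P(s)^2$. Resonance means $s_j\in\Nat$, so sustained growth is possible exactly when $P$ has a zero in $\Nat^n$. The formal proof is in Appendix \ref{app:robust}.
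\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute $f$ and $N$ by Proposition \ref{prop:robust}, and realize $f$ to order $N$ by Theorem \ref{thm:universal}. Apply the proposition to the motion on the center manifold.

If $P$ has no zero, Fact \ref{fact:carr}(b) shows that $\alpha^*$ is asymptotically stable in the affine hull of $\Delta$, and hence in $\Delta$. If $P$ has a zero, follow the solutions in part 2 of the proposition until they reach a small fixed radius. By part 2 of Definition \ref{def:realize}, the corresponding solutions of \eqref{eq:bep} lie in $\Delta$. They start arbitrarily close to $\alpha^*$, so $\alpha^*$ is not Lyapunov stable. Undecidability follows from Fact \ref{fact:h10}.
\end{proof}

\begin{corollary}\label{cor:zfc}
The tie-free social dilemmas with integer payoffs in which defection is $S(1)$ asymptotically stable do not form a computably enumerable set. If the ZFC axioms of set theory are consistent, there is such a game in which defection is asymptotically stable but ZFC does not prove it.
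\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:main} and Fact \ref{fact:h10}. For the second, consider the polynomials $P$ for which ZFC proves stability in the associated game. This set is computably enumerable. If ZFC is consistent, it contains no $P$ with a zero, since ZFC can verify the zero and then prove instability. By Fact \ref{fact:h10}, it omits some $P$ without a zero.
\end{proof}

\begin{remark}
For $k=1$, each game in Theorem \ref{thm:main} shares its dynamic with an open set of games, including games that are generic in the sense of \citet{AHM}. The number of actions is necessarily unbounded, because a fixed number allows only finitely many payoff rankings. For $k\ge2$, our equilibrium mixes actions with equal payoffs and relies on uniform tie-breaking. We do not know whether these ties can be avoided. The theorem makes no claim about global stability.
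\end{remark}

\subsection{Comparison with Earlier Results}\label{sec:compare}

\citet{AHM} show that the Jacobian at a strict equilibrium of a generic symmetric game is $\kappa T-I$. Here $T$ is a nonnegative integer matrix, and $\kappa$ is $k$ times the number of opponents in a match. The spectral radius of $T$ is either $0$ or at least $1$. Linearization is therefore conclusive unless both $\kappa$ and the spectral radius equal $1$. Theorem \ref{thm:nopunish} resolves this remaining case when there is no punishment, and it extends Sethi's global stability result for the prisoner's dilemma to any number of actions. Theorem \ref{thm:main} shows that the case has no computable solution in general. Together with their theorem, it gives a dichotomy: stability of strict equilibria in generic symmetric games is an acyclicity test when $\kappa\ge2$, and is undecidable when $\kappa=1$.

\citet{Korda} proves that Lyapunov stability of homogeneous polynomial vector fields is undecidable. \citet{SLL} prove the same for their global asymptotic stability, and deduce it for local asymptotic stability of polynomial fields. Thus undecidability for general polynomial systems is not new. Those statements concern a freely chosen and exactly specified field. The dynamic \eqref{eq:bep} with $k=1$ has no adjustable coefficients, and Theorem \ref{thm:universal} leaves an uncontrolled remainder. We need both possible answers to survive that remainder, and we need instability to occur at positive frequencies. For this reason we prove Proposition \ref{prop:robust} directly.

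\section{Asymmetric Games}\label{sec:asym}

In a general two-player game, each role has its own population, whose members test their actions against the other population. \citet[Theorem 3]{AHM} characterize the stable strict equilibria of generic games under this dynamic for $k\ge2$. The restriction on $k$ is again essential.

\begin{corollary}
Under the two-population dynamic with $k=1$, asymptotic stability of a profile of strictly dominant actions is undecidable.
\end{corollary}

\begin{proof}
Use the games of Theorem \ref{thm:main}. Let $x^1,x^2$ be the frequencies of the actions other than $d$ in the two populations, so that $\dot x^1=w(x^2)-x^1$ and $\dot x^2=w(x^1)-x^2$. Put $x=(x^1+x^2)/2$ and $\delta=(x^1-x^2)/2$. The subspace $\delta=0$ is invariant and carries the one-population dynamic. The linearization is block diagonal, and its $\delta$-block is $-Dw(0)-I$. By (C2) and (C3) in Appendix \ref{app:circuits}, the eigenvalues of this block are $-1$ and $-2$.

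Claim \ref{cl:actual} now gives a center manifold on which $\dot y=f(y)+O(|y|^{N+1})$ and $\delta=O(|y|^{N+1})$. Over $K_\epsilon$ each $x_a$ is at least a constant times $|y|^N$, so $x\pm\delta$ is positive for small $y\ne0$. The proof of Theorem \ref{thm:main} then applies unchanged.
\end{proof}

\appendix
\section*{Appendix}
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:nopunish}}\label{app:nopunish}

The trial of $a^*$ always yields at least $u(a^*,a^*)$. Another action can therefore win only by meeting one of its supporters. For $a\ne a^*$,
\[
w_a(\alpha)=\sum_{b\to a}\alpha_bQ_{ab}(\alpha),\qquad
Q_{ab}(\alpha)=\prod_{a'\ne a}\Bigl(1-\sum_{b':\,u(a',b')>u(a,b)}\alpha_{b'}\Bigr).
\]
Since $a^*$ never occurs as $b'$, we have $\alpha_{a^*}^{|A|-1}\le Q_{ab}\le1$. Below, a \emph{component} is a strongly connected component of the support graph.

\emph{Necessity.} Suppose I fails. Then some component $C$ has an irreducible adjacency matrix whose row sums are all at least $1$ and not all equal to $1$. Its Perron eigenvalue $\rho$ exceeds $1$. Let $v$ be a positive eigenvector with $\sum_{a\in C:\,b\to a}v_a=\rho v_b$ for $b\in C$, and put $Y=\sum_{a\in C}v_a\alpha_a$. Then
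\[
\dot Y\ge\bigl(\rho\,\alpha_{a^*}^{|A|-1}-1\bigr)Y .
\]
A positive $Y$ stays positive and grows exponentially while the state is near $a^*$. Hence $a^*$ is neither Lyapunov stable nor globally stable.

Suppose II fails at a loop $a\to a$. The face spanned by $a^*$ and the actions reachable from $a$ is invariant. On it $Q_{aa}=1$, so $\dot\alpha_a\ge0$. Hence $a^*$ is not asymptotically stable.

\emph{Sufficiency.} Assume I and II. If $a^*$ is strictly dominant, II holds automatically with $a'=a^*$ and $b=a$; in this case put $U=\Delta$. Otherwise put $U=\{\alpha\in\Delta:\alpha_{a^*}\ge1/2\}$. Along any solution that stays in $U$ for all $t\in\R$ we have $\alpha_{a^*}>0$. In the dominant case this follows from $w_{a^*}\ge\sum_b\alpha_b^{|A|}>0$.

We claim that the constant solution $a^*$ is the only solution that stays in $U$ for all $t\le0$. Suppose there is another. Choose a component $C$ on which it is not identically zero, while it vanishes on all other components with a path to $C$. Put $Y=\sum_{a\in C}\alpha_a$. By I, the component is either a single action without a loop or a single cycle. In the first case $\dot Y=-Y$, so $Y$ is unbounded as $t\to-\infty$, which is impossible. In the second case
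\begin{equation}\label{eq:cycle}
\dot Y=-\sum_{b\to a\text{ in }C}\alpha_b(1-Q_{ab})\le0 .
\end{equation}
Thus $Y$ has a positive limit as $t\to-\infty$.

Take a solution in the backward limit set. It stays in $U$ for all $t\in\R$, it satisfies \eqref{eq:cycle}, and $Y$ is a positive constant along it. All the $Q_{ab}$ are positive, so every action reachable from $C$ has positive frequency at all times. If $C$ has at least two actions, its links have distinct payoffs in distinct rows, so $Q_{ab}<1$ for the lowest of them. If $C$ is a loop at $a$, condition II gives $Q_{aa}<1$. Either way $\dot Y<0$. This contradiction proves the claim.

If $a^*$ were not Lyapunov stable, solutions starting ever closer to it would reach the boundary of a fixed small ball, whose intersection with $\Delta$ lies in $U$. Their first hitting times would tend to infinity. A limit of the hitting points would then have a backward solution in $U$, contrary to the claim. Finally, if a solution stays in $U$ for $t\ge0$, every point of its forward limit set has a backward solution in $U$. The solution therefore converges to $a^*$. This proves asymptotic stability, and also global stability when $U=\Delta$.\qed

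\subsection{Proof of Theorem \ref{thm:universal}: Preliminary Claims}\label{app:circuits}

Let $B$ be a finite set of actions containing \emph{core} actions $c_1,\dots,c_\nu$. Write $x=(x_a)_{a\in B}$ and $y_i=x_{c_i}$. Let $\m$ be the ideal of polynomials in $x$ without a constant term. A \emph{circuit} over $\Z$ or $\Q$ is a system $\dot x_a=w_a(x)-x_a$, with $w_a\in\m$ and coefficients in that ring, such that:
\begin{enumerate}
\item[(C1)] $B$ is partitioned into \emph{families} $B_1,\dots,B_\nu$ with $c_i\in B_i$, and for $a\in B_i$ every monomial of $w_a$ contains a variable from $B_i$;
\item[(C2)] the linear part of $w_{c_i}$ is $y_i$;
\item[(C3)] the non-core actions are ordered so that, for each of them, the linear part of $w_a$ involves only core actions and earlier actions.
\end{enumerate}
The \emph{leading term} of a power series is its lowest nonzero homogeneous part.

\begin{claim}\label{cl:formal}
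For every circuit there are unique formal power series $H_a(y)$, $a\in B$, without constant terms, such that $H_{c_i}=y_i$ and, for non-core $a$,
\begin{equation}\label{eq:formal}
H_a=w_a(H)-\sum_{j=1}^\nu\varphi_j\frac{\partial H_a}{\partial y_j},
\qquad\text{where }\varphi_j=w_{c_j}(H)-y_j .
\end{equation}
Their coefficients lie in the ring of the circuit. Moreover, $y_i$ divides $\varphi_i$ and every $H_a$ with $a\in B_i$.
\end{claim}

\begin{proof}
Suppose $H$ is known below degree $m$. By (C2), $\varphi$ has no linear part and is then known through degree $m$. The degree-$m$ part of the sum in \eqref{eq:formal} is therefore known. By (C3), the degree-$m$ part of $w_a(H)$ involves only known terms and the degree-$m$ parts of earlier $H_b$. So \eqref{eq:formal} determines the degree-$m$ parts one after another, using only ring operations.

Divisibility follows along the same recursion. For $a\in B_i$, the contribution of $w_a(H)$ is divisible by $y_i$ by (C1), and this includes the case $a=c_i$. In the sum, the term $j=i$ contains the factor $\varphi_i$. For $j\ne i$, differentiation by $y_j$ preserves divisibility by $y_i$.
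\end{proof}

The sum in \eqref{eq:formal} starts in a higher degree than $H_a$. Hence $H_a$ and $w_a(H)$ have the same leading term.

\begin{claim}\label{cl:tune}
Enlarge a circuit $w$ to a circuit $\tilde w$ by adding a last action $e$. Let $b$ be an old action such that $H_b$ has leading term $Y$ of degree $\ell$. Let $J=x_b\m+x_e\m$, in the enlarged set of variables. Suppose there are numbers $\theta,v_1,\dots,v_\nu$, and old actions $a_i$ whose series $H_{a_i}$ have leading terms $y_i$, such that
\begin{enumerate}
\item[(i)] $\tilde w_a-w_a\in J$ for every old action $a$;
\item[(ii)] $\tilde w_e-\theta x_b\in J$;
\item[(iii)] $\tilde w_{c_i}-w_{c_i}-v_ix_{a_i}x_e\in J\m$ for every $i$.
\end{enumerate}
Then $\tilde\varphi_i-\varphi_i=\theta v_i\,y_iY$ up to terms of degree at least $\ell+2$.
\end{claim}

\begin{proof}
We show by induction on $m\le\ell$ that, through degree $m$, we have $\tilde H_a=H_a$ for old $a$ and $\tilde H_e=\theta H_b$. Suppose this holds below degree $m$. Then $\tilde H_b$ and $\tilde H_e$ vanish below degree $m$, so every element of $J$ evaluated at $\tilde H$ vanishes through degree $m$. By (i), the two recursions in Claim \ref{cl:formal} produce the same degree-$m$ terms for $\varphi$ and for the old actions. By (ii), the degree-$m$ part of $\tilde H_e$ is that of $\theta H_b$. This completes the induction.

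By (C2), $w_{c_i}(\tilde H)$ and $w_{c_i}(H)$ now agree through degree $\ell+1$. Elements of $J\m$ evaluated at $\tilde H$ vanish through degree $\ell+1$. The conclusion follows from (iii).
\end{proof}

\begin{claim}\label{cl:actual}
Consider a polynomial system in variables $(x,\delta)$, where $\delta$ may be absent. Suppose that the subspace $\delta=0$ is invariant and carries a circuit. Suppose also that the linearization at the origin is block diagonal and its $\delta$-block has negative eigenvalues. Then, after a linear change of the variables other than $y$, the system has the form in Fact \ref{fact:carr}. On its center manifold, for every $N\ge2$,
\[
x=H^{\le N}(y)+O(|y|^{N+1}),\quad \delta=O(|y|^{N+1}),\quad \dot y=\varphi^{\le N}(y)+O(|y|^{N+1}),
\]
where the superscript denotes truncation after degree $N$. If every $H_a$ has a leading term of degree at most $N$ that is positive on the open positive orthant, then for each $\epsilon>0$ every $x_a$ is at least a positive constant times $|y|^N$ for small $y\in K_\epsilon$.
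\end{claim}

\begin{proof}
Subtract the linear part of $H_a$ from each non-core variable $x_a$. By (C2), the equation for $y$ has no linear part. By \eqref{eq:formal} in degree one and (C3), the linear part for the new variables does not involve $y$ and is triangular with diagonal entries $-1$. So Fact \ref{fact:carr} applies. Equation \eqref{eq:formal} says that $(x,\delta)=(H(y),0)$ is formally invariant. Its truncation therefore satisfies the hypothesis of Fact \ref{fact:carr}(c), which gives the three estimates. The last statement holds because the unit vectors of $K_\epsilon$ form a compact subset of the open orthant.
\end{proof}

It remains to build games whose dynamics satisfy all the hypotheses of Claim \ref{cl:actual}, with $\varphi^{\le N}=f$.

\subsection{Proof of Theorem \ref{thm:universal} for $k=1$}\label{app:one}

\emph{The games.} The action set is $\{d\}\cup B$. For each $i\le\nu$, the family $B_i$ contains:
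\begin{itemize}
\item the core action $c_i$, a \emph{relay} $r_i$ and a \emph{punisher} $p_i$;
\item a \emph{product} $z_{i,\pi}$ for each word $\pi$ over $\{1,\dots,\nu\}$ of length between $1$ and $N-2$. We also write $z_{i,\emptyset}=c_i$.
\end{itemize}
We will add \emph{tuners} one at a time. A tuner $e$ has a \emph{parent} $b$, which is a core action or a product, and it joins the family of its parent. It also has a \emph{type} $(j,+)$ or $(j,-)$, with $1\le j\le\nu$.

The payoffs are in Table \ref{tab:game}. Here a \emph{link} from $b$ to $a$ specifies the entry $u(a,b)$. Every entry outside row $d$ that is not a link equals $-4\nu-1$.

\begin{table}[h]
\centering
\begin{tabular}{l|c}
Opponent $b$ & $u(d,b)$\\\hline
$d$ & $0$\\
core, relay or product & $2\nu$\\
punisher $p_j$ & $-2\nu-2j$\\
tuner of type $(j,+)$ & $-2j$\\
tuner of type $(j,-)$ & $2j$
\end{tabular}
\qquad
\begin{tabular}{l|c}
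Link from $b$ to $a$ & $u(a,b)$\\\hline
$c_i$ to $c_i$ & $2i-1$\\
$c_i$ to $r_i$, and $c_i$ to $p_i$ & $1/2$\\
parent to tuner & $1/2$\\
$r_i$ to $c_i$ & $1-2i$\\
$z_{i,\pi}$ to $z_{i,\pi j}$ & $1-2\nu-2j$
\end{tabular}
\caption{The games for $k=1$.}
\label{tab:game}
\end{table}

Rank equal entries in an arbitrary order, and keep that order when a tuner is added. At the end, replace each entry by its rank. This gives a tie-free game with integer payoffs and preserves every strict inequality in the table. We continue to refer to entries by their values in the table.

Links start only at core actions, relays and products, and they pay at most $2\nu-1$. All other entries outside row $d$ are below every entry of row $d$. Hence $d$ is strictly dominant. Since $u(c_i,c_i)>u(d,d)$, the game is a social dilemma.

\emph{The dynamic is a circuit.} Let $x_a=\alpha_a$ for $a\in B$. Action $a$ can win only if its trial realizes a link. A link from $b$ to $a$ contributes to $w_a$ the term
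\begin{equation}\label{eq:link}
x_b\,D_{ab}(x)\prod_{a'\in B\setminus\{a\}}\Bigl(1-\sum_{b'}x_{b'}\Bigr).
\end{equation}
The inner sum runs over the links from $b'$ to $a'$ that rank above the given link. The factor $D_{ab}$ is the probability that defection earns less than $u(a,b)$:
\[
D_{ab}(x)=\begin{cases}
1-\sum_{b'\in B:\,u(d,b')>u(a,b)}x_{b'}&\text{if }u(a,b)>0,\\[2pt]
\sum_{b'\in B:\,u(d,b')<u(a,b)}x_{b'}&\text{if }u(a,b)<0.
\end{cases}
\]
Links stay within families, which gives (C1). Only links with positive payoffs contribute linear terms, which gives (C2) and, with the tuners ordered last, (C3). So the dynamic is a circuit over $\Z$.

Put $\sigma_j=y_j+\dots+y_\nu$. The series of $r_i$ and $p_i$ have leading term $y_i$. For the link from $z_{i,\pi}$ to $z_{i,\pi j}$, the factor $D_{ab}$ is $x_{p_j}+\dots+x_{p_\nu}$, whichever tuners are present. By induction, for $\pi=j_1\cdots j_{\ell-1}$ the series of $z_{i,\pi}$ has leading term
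\begin{equation}\label{eq:lead}
y_i\,\sigma_{j_1}\cdots\sigma_{j_{\ell-1}} .
\end{equation}
A tuner has the same leading term as its parent. All these terms have degree at most $N-1$ and are positive on the open orthant. Moreover, $y_j=\sigma_j-\sigma_{j+1}$, with $\sigma_{\nu+1}=0$. So the terms \eqref{eq:lead} span over $\Z$ the homogeneous integer polynomials of degree $\ell$, for $1\le\ell\le N-1$.

\emph{The effect of a tuner.} Add a tuner $e$ with parent $b$. Some terms \eqref{eq:link} acquire a factor $1-x_b$, and some factors $D$ change by $\pm x_e$. Also $\tilde w_e-x_b\in x_b\m$. This gives (i) and (ii) of Claim \ref{cl:tune}, with $\theta=1$.

For (iii), consider the two links into $c_i$.
\begin{itemize}
\item The loop ranks above the new link, so it acquires no factor $1-x_b$. Its factor $D$ decreases by $x_e$ if $e$ has type $(j,-)$ with $j\ge i$, and is otherwise unchanged.
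\item The term of the link from $r_i$ lies in $\m^2$, so the factor $1-x_b$ changes it only by an element of $J\m$. Its factor $D$ increases by $x_e$ if $e$ has type $(j,+)$ with $j\ge i$, and is otherwise unchanged.
\end{itemize}
Let $\mathbf 1_j\in\Z^\nu$ have ones in its first $j$ places and zeros elsewhere. Then (iii) holds with $v=\mathbf 1_j$ and $a_i=r_i$ for type $(j,+)$, and with $v=-\mathbf 1_j$ and $a_i=c_i$ for type $(j,-)$.

\emph{Tuning.} Start with no tuners. Both $\varphi$ and $f$ vanish through degree $1$. Suppose they agree through degree $\ell\le N-1$. By Claim \ref{cl:formal}, the degree-$(\ell+1)$ part of $f_i-\varphi_i$ is $y_iE_i$, where $E_i$ is a homogeneous integer polynomial of degree $\ell$. The vectors $\mathbf 1_j$ form a basis of $\Z^\nu$. Hence $(E_1,\dots,E_\nu)$ is a finite sum of vectors $\pm Y\mathbf 1_j$, with $Y$ of the form \eqref{eq:lead}.

For each summand, add a tuner of type $(j,\pm)$ whose parent has leading term $Y$. By Claim \ref{cl:tune}, $\varphi$ and $f$ now agree through degree $\ell+1$. After the step $\ell=N-1$, Claim \ref{cl:actual} shows that the game realizes $f$ to order $N$ at $d$. Every step is a finite computation with integers.\qed

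\subsection{Proof of Theorem \ref{thm:universal} for $k\ge2$}\label{app:k}

\emph{The games.} The action set is $\{d_1,\dots,d_q\}\cup B$. The \emph{base} actions $d_j$ earn $0$ against every opponent. The set $B$ consists of core actions, products and tuners, with the same indices, parents and families as before. There are no relays or punishers.

Each row in $B$ is described by the proportions of base actions against which it takes each of its values. These proportions are rational, and $q$ is chosen at the end as a common denominator. The total payoff of a row in $B$ over $k$ trials will never be $0$. We say that the action \emph{fires} if its total is positive. An action in $B$ can be adopted only if it fires, and it is adopted if it alone fires. We use two kinds of rows.

A \emph{copy row} has a parent $b$ and a rational weight $\theta\in(0,1]$. Put $\Psi(\lambda,\mu)=\lambda^{k-1}+(k-1)\lambda^{k-2}\mu$. Choose positive rationals $\lambda,\mu$ with $\lambda+\mu<1$ and $k\Psi(\lambda,\mu)=\theta$. To do so, take $\lambda$ slightly below $(\theta/k)^{1/(k-1)}$ and solve for $\mu$. The payoffs in the row are $1/(2k)$ plus
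\[
\begin{cases}
k+2&\text{against the parent},\\
-1&\text{against \emph{good} opponents: a proportion $\lambda$ of the base actions},\\
-3&\text{against \emph{fair} opponents: a proportion $\mu$ of the base actions},\\
-k(k+3)&\text{against \emph{bad} opponents: all others}.
\end{cases}
\]
Totals lie in $\Z+\frac12$. The action does not fire unless it meets its parent. If it meets its parent exactly once, it fires exactly when the other opponents include no bad one and at most one fair one. When the base actions are equally frequent, its firing probability therefore lies in $\theta x_b+x_b\m$.

The core action $c_i$ has a copy row with parent $c_i$ and weight $1$. We use the same $\lambda,\mu$ for all core actions.

The product $z_{i,\pi j}$ has a \emph{product row}. With $b=z_{i,\pi}$, it earns $k-\frac54$ against $b$, earns $-\frac12$ against $c_j$ if $c_j\ne b$, and earns $-1$ otherwise. Its total is never $0$. It fires exactly when it meets $b$ at least twice, or when $c_j\ne b$ and it meets both.

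A new tuner $e$ has a copy row, multiplied by a positive rational so small that all its totals lie below every positive total of every earlier row. In the row of each $c_i$ we may declare $e$ either good or bad. In all other copy rows it is bad. At the end, multiply all payoffs by a common denominator.

\emph{The dynamic is a circuit.} All base actions are adopted with the same probability. The differences $\delta_j=\alpha_{d_j}-\alpha_{d_1}$, $j\ge2$, therefore satisfy $\dot\delta=-\delta$. When $x=0$ no action fires. Hence the uniform distribution $\alpha^*$ on the base actions is an $S(k)$ equilibrium, and the linearization there is block diagonal in $(x,\delta)$.

On $\delta=0$, the polynomials $w_a(x)$, $a\in B$, have rational coefficients that do not depend on $q$. Every firing probability lies in $\m$. So $w_a\in\theta x_b+x_b\m$ for a copy row, while for a product row
\[
w_a\in\binom k2x_b^2+k(k-1)x_by_j+x_b^2\m+x_by_j\m ,
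\]
with the terms in $x_by_j$ omitted if $b=c_j$. Thus the dynamic on $\delta=0$ is a circuit over $\Q$.

The series of the product $z_{i,j}$ has leading term $\binom k2y_i^2$ if $j=i$, and $\binom k2y_i(y_i+2y_j)$ otherwise. Each further letter $j$ multiplies the leading term by $k(k-1)y_j$. The leading terms of core actions and products therefore span over $\Q$ the homogeneous polynomials of each degree from $1$ to $N-1$. They are positive on the open orthant, as are those of the tuners.

\emph{The effect of a tuner.} A new tuner $e$ never beats an old action that fires. So $\tilde w_a=w_a$ at $x_e=0$ for each old $a\in B$. The linear parts are unchanged, so $\tilde w_a-w_a\in x_e\m$. This gives (i) of Claim \ref{cl:tune}, and (ii) holds because $e$ has a copy row.

For (iii), note that $\tilde w_{c_i}-w_{c_i}$ is divisible by $y_ix_e$. To find the coefficient $v_i$ of $y_ix_e$, set all other variables to zero. The part of $\tilde w_{c_i}$ that is linear in $y_i$ is then
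\[
k\,y_i\,\Psi\bigl(\lambda(1-x_e)+\chi x_e,\ \mu(1-x_e)\bigr),
\]
where $\chi=1$ if $e$ is good for $c_i$ and $\chi=0$ if it is bad. Hence $v_i=k\bigl[(\chi-\lambda)\Psi_\lambda-\mu\Psi_\mu\bigr]$, with subscripts denoting partial derivatives. We have $\Psi_\lambda\ge\Psi_\mu>0$ and $1-\lambda>\mu$. So $v_i$ is a rational number $v^+>0$ if $\chi=1$, and a rational number $v^-<0$ if $\chi=0$. Thus (iii) holds with $a_i=c_i$ and any $v\in\{v^-,v^+\}^\nu$ that we choose.

\emph{Tuning.} These vectors are the vertices of a cube with $0$ in its interior, so their nonnegative rational combinations fill $\Q^\nu$. Every vector $(E_1,\dots,E_\nu)$ of homogeneous rational polynomials of degree $\ell$, $1\le\ell\le N-1$, is therefore a finite sum of terms $\theta Yv$. Here $\theta\in(0,1]$ is rational and $Y$ is the leading term of a core action or product. Correct $\varphi$ one degree at a time as in Appendix \ref{app:one}, and apply Claim \ref{cl:actual}.\qed

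\subsection{Proof of Proposition \ref{prop:robust}}\label{app:robust}

In this proof $C$ denotes positive constants that may change from line to line.

\emph{Step 1: Detecting integers by resonance.} Let
\[
\xi=(s,Z,W,b)\in\R^n\times\mathbb C\times\mathbb C^n\times\R=\R^{3n+3},\qquad S=1+|\xi|^2 .
\]
Let $X$ be the polynomial vector field
\[
\dot s=0,\qquad\dot Z=\ii Z,\qquad\dot W_j=\ii s_jW_j,\qquad\dot b=0 .
\]
It conserves $S$. We write $X\Phi$ for the derivative of a function $\Phi$ along $X$. Put $\zeta=Z^2/(1+|Z|^2)$ and $\omega_j=W_j^2/(1+|W_j|^2)$. These functions have bounded gradients and modulus below $1$, and $1-|\zeta|\ge1/S$. Define
\[
R(\xi)=\sum_{j=1}^n\operatorname{Re}\frac{\bar\omega_j}{1-\zeta}-n+\frac12-P(s)^2
=\sum_{j=1}^n\sum_{m\ge0}\operatorname{Re}(\zeta^m\bar\omega_j)-n+\frac12-P(s)^2 .
\]
Let $p=\max\{1,\deg P\}$, $L=2p+4$ and $G=S^{-L}R$.

\begin{claim}\label{cl:res}
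If $P$ has a zero in $\Nat^n$, then $X$ has a periodic solution $\xi^*$ along which $G$ has positive mean, and its coordinate $b$ can be changed freely. If $P$ has no zero in $\Nat^n$, there is a $C^1$ function $U$ with $G\le XU$ and $|U|+|\nabla U|\le CS^{-2}$.
\end{claim}

\begin{proof}
Let $s^*\in\Nat^n$ be a zero. Take $s=s^*$, $Z=\lambda e^{\ii\tau}$ and $W_j=\lambda e^{\ii s_j^*\tau}$. This solution is $2\pi$-periodic, and the mean of $R$ along it is
\[
\sum_{j=1}^n\Bigl(\frac{\lambda^2}{1+\lambda^2}\Bigr)^{s_j^*+1}-n+\frac12 .
\]
This is positive for large $\lambda$. Since $S$ is constant along the solution, the mean of $G$ is positive for every $b$.

Now suppose there is no zero. Let $\varepsilon(\xi)=\varepsilon_0S^{-p}$. The gradient of $P$ is at most $CS^p$ on the unit cube centered at $s$. We can therefore choose $\varepsilon_0\in(0,\frac12)$ so that
\begin{equation}\label{eq:near}
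\max_j|s_j'-s_j|<\varepsilon(\xi)\quad\Longrightarrow\quad|P(s')-P(s)|\le\tfrac14 .
\end{equation}
Fix a smooth function $\psi$ with $0\le t\psi(t)\le1$ for all $t$, and $t\psi(t)=1$ for $|t|\ge1$. Set
\[
t_{jm}=\frac{m-s_j}{\varepsilon},\qquad
\Phi=\sum_{j=1}^n\sum_{m\ge0}\frac{\psi(t_{jm})}{2\varepsilon}\operatorname{Im}(\zeta^m\bar\omega_j).
\]
The functions $\psi$, $\psi'$ and $(t\psi)'$ are bounded. Hence each coefficient $\psi(t_{jm})/(2\varepsilon)$ and its gradient are at most $CS^{2p}$, uniformly in $m$. Also $\sum_m|\zeta|^m\le S$ and $\sum_mm|\zeta|^{m-1}\le S^2$. The series and its termwise gradient thus converge locally uniformly, and $|\Phi|+|\nabla\Phi|\le CS^{2p+2}$.

The coefficients are constant along $X$, and $X\operatorname{Im}(\zeta^m\bar\omega_j)=2(m-s_j)\operatorname{Re}(\zeta^m\bar\omega_j)$. Therefore
\[
R-X\Phi=\sum_{j=1}^n\sum_{m\ge0}\bigl(1-t_{jm}\psi(t_{jm})\bigr)\operatorname{Re}(\zeta^m\bar\omega_j)-n+\frac12-P(s)^2 .
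\]
A summand vanishes unless $|m-s_j|<\varepsilon$. For each $j$ at most one $m$ satisfies this inequality, and its summand is at most $1$. If some $j$ has no such $m$, then $R-X\Phi\le-\frac12$. Otherwise \eqref{eq:near} applies with some $s'\in\Nat^n$. Since $|P(s')|\ge1$, we get $|P(s)|\ge\frac34$ and $R-X\Phi\le\frac12-\frac9{16}<0$. The function $U=S^{-L}\Phi$ has the required properties.
\end{proof}

\emph{Step 2: The growth system.} Let $\nu=3n+4$. Write a point $\eta\in\R^\nu$ with $\eta_1\ne0$ as $\eta=\rho\,(1,\xi)$. Consider the vector field
\[
F_0(\eta)=G(\xi)\,\eta+\rho\,\bigl(0,X(\xi)\bigr).
\]
In the coordinates $(\rho,\xi)$ it reads $\dot\rho=\rho G(\xi)$ and $\dot\xi=X(\xi)$. Since $|\eta|^2=\rho^2S$, the derivative of $\log|\eta|$ along $F_0$ is $G$.

Define $y_i=\eta_i+\eta_\nu$ for $i<\nu$, and $y_\nu=\eta_\nu$. This linear change of variables and its inverse have integer coefficients. The polynomial
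\[
Q(\xi)=2\,\bigl|1+|Z|^2-Z^2\bigr|^2\prod_{j=1}^n(1+|W_j|^2)
\]
is positive, and $QR$ is a polynomial with integer coefficients. Choose an even integer $E$ greater than the degrees of $QR$ and of the components of $QS^LX$. Then $\rho^{E}QS^LF_0$ is a homogeneous polynomial field in $\eta$ with integer coefficients, and it vanishes at $\rho=0$. Put
\[
\Lambda=\rho^{E}QS^L\prod_{i=1}^\nu y_i^2\ \ge0,\qquad F=\Lambda F_0,
\]
and express $F$ in the coordinates $y$. It is homogeneous of odd degree $D=E+2\nu+1$, and each of its components is divisible by $y_1\cdots y_\nu$. Hence
\[
f(y)=F(y)-|y|^{D+1}y
\]
is a growth system of degree $N=D+2$, and it is computable from $P$. Let $\tilde f=f+O(|y|^{N+1})$.

\emph{Step 3: Stability when $P$ has no zero.} Take $U$ from Claim \ref{cl:res}. Regard it as a function of $\eta\ne0$ that is homogeneous of degree zero, with value $0$ where $\rho=0$. On the unit sphere, $S=\rho^{-2}$ and the derivative of $\xi$ with respect to $\eta$ is $O(\rho^{-2})$. So $U=O(\rho^4)$ and $\nabla_\eta U=O(\rho^2)$ there, and the extended function is $C^1$ away from the origin.

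Let $V=|\eta|e^{-U}$, viewed as a function of $y$, with $V(0)=0$. Away from the origin it is positive, $C^1$ and homogeneous of degree one. Thus $V\ge|y|/C$, its gradient is bounded, and $\nabla V\cdot y=V$. Where $\rho\ne0$, its derivative along $F$ is $\Lambda V(G-XU)\le0$. Where $\rho=0$, we have $F=0$. Consequently, along $\tilde f$,
\[
\dot V\le-|y|^{D+1}V+C|y|^{D+3}<0
\]
for all small $y\ne0$. So $V$ is a strict Lyapunov function, and $0$ is asymptotically stable.

\emph{Step 4: Instability when $P$ has a zero.} Take $\xi^*=(s^*,Z^*,W^*,b^*)$ from Claim \ref{cl:res}, with $b^*$ so large that all the $y$-coordinates of $(1,\xi^*(\tau))$ are positive for all $\tau$. Let $2\gamma>0$ be the mean of $G$ along $\xi^*$. Suppose that $\rho>0$ and that $\xi$ is within a small distance $\beta$ of this orbit. Then $y$ lies in a fixed cone $K_\epsilon$, and $|y|$ and $\Lambda$ are comparable to $\rho$ and $\rho^{D-1}$, respectively.

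In this region $\tilde f=\Lambda\,(F_0+O(\rho^3))$. After the time change $d\tau=\Lambda\,dt$, the equation becomes
\begin{equation}\label{eq:pert}
\frac{d\xi}{d\tau}=X(\xi)+O(\rho^2),\qquad\frac{d\log\rho}{d\tau}=G(\xi)+O(\rho^2).
\end{equation}
Start from $\xi(0)=\xi^*(0)$ and any $\rho(0)\in(0,\rho_1)$. Follow the solution as long as $|\xi(\tau)-\xi^*(\tau)|\le\beta$ and $\rho(\tau)\le\rho_1$. If $\beta$ and $\rho_1$ are small, then $d\log\rho/d\tau\ge G(\xi^*(\tau))-\gamma$ during this time. By periodicity, for $\tau'\le\tau$,
\begin{equation}\label{eq:growth}
\rho(\tau')\le C\rho(\tau)e^{-\gamma(\tau-\tau')},\qquad\text{and so}\qquad\int_0^\tau\rho^2\,d\tau'\le C\rho(\tau)^2 .
\end{equation}
Here and below, the constants do not depend on $\rho(0)$ and remain valid if $\rho_1$ is decreased.

Rotations preserve norms, so \eqref{eq:pert} and \eqref{eq:growth} bound $|s-s^*|$, $|b-b^*|$ and $|Z-Z^*|$ by $C\rho(\tau)^2$. Next,
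\[
\frac{d}{d\tau}(W_j-W_j^*)=\ii s_j^*(W_j-W_j^*)+\ii(s_j-s_j^*)W_j+O(\rho^2).
\]
The last two terms are $O(\rho^2)$, so \eqref{eq:growth} also gives $|W_j-W_j^*|\le C\rho(\tau)^2$. Altogether $|\xi-\xi^*|\le C\rho_1^2$.

Decrease $\rho_1$ so that $C\rho_1^2<\beta$. Then the constraint on $\xi$ never binds. By \eqref{eq:growth} with $\tau'=0$, the coordinate $\rho$ reaches $\rho_1$ at a finite value of $\tau$, and hence of $t$. This happens however small $\rho(0)$ is, and the solution stays in $K_\epsilon$ until then. Decreasing $\epsilon$ if necessary gives part 2 of the proposition.\qed

\end{document}
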